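\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}
  {\par\medskip}

\newcommand{\QREG}{\mathbb{Q}\mathbf{REG}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Regularity of quasigeodesics and hyperbolicity]
{A short proof that regularity of quasigeodesics characterises hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holt--Rees and Hughes--Nairne--Spriano
that a finitely generated group is hyperbolic exactly when its rational
quasigeodesic languages are regular. The proof shows that regularity of a
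single language of $(\lambda,\epsilon)$-quasigeodesics with $\lambda>1$ already
forces hyperbolicity. This confirms a conjecture of Hughes, Nairne and Spriano.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's hyperbolic groups \cite{Gromov} can be recognised by their geometry or
by the computations that they allow. They are defined by a thinness condition on
triangles, and they are also precisely the groups whose word problem is solved
by Dehn's algorithm. Finite state automata provide a second link with
computation. Cannon \cite{Cannon} showed that the geodesic words of a hyperbolic
group form a regular language, and Holt and Rees \cite{HR} extended this to
quasigeodesics with rational multiplicative constant. Following \cite{HNS}, we
give their conclusion a name.

\begin{defn}
We call a finitely generated group $G$ $\QREG$ when the language of
$(\lambda,\epsilon)$-quasigeodesic words in the Cayley graph $\Gamma(G,S)$ is
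regular whatever the finite generating set $S$, the rational number
$\lambda\geq1$ and the real number $\epsilon\geq0$.
\end{defn}

Answering a question from \cite[Problem~1]{CRSZ}, Hughes, Nairne and Spriano
proved the converse of the theorem of Holt and Rees. Our aim is a short proof of
the resulting equivalence.

\begin{thm}[\cite{HR,HNS}]\label{thm.main}
For a finitely generated group, being hyperbolic is equivalent to being $\QREG$.
\end{thm}

More precisely, \cite[Theorem~1.3]{HNS} says that the
$(\lambda,0)$-quasigeodesics of a non-hyperbolic group are not regular when
$\lambda>54$. We obtain the optimal range of constants.

\begin{thm}\label{thm.converse}
Let $S$ be a finite generating set of a group $G$. If the
$(\lambda,\epsilon)$-quasigeodesics of $\Gamma(G,S)$ form a regular language for
some real $\lambda>1$ and $\epsilon\geq0$, then $G$ is hyperbolic.
\end{thm}

The value $\lambda=1$ has to be excluded, since the geodesics of $\mathbb{Z}^2$
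form a regular language \cite{NS}.

The proof in \cite{HNS} begins by finding large loops which are locally
quasigeodesic at a scale comparable to their length. These come either from a
criterion of Hume and Mackay \cite{HM}, which rests on Papasoglu's bigon theorem
\cite{Papasoglu}, or from a construction in an asymptotic cone. The loops are
then reparametrised, and a chain of estimates shows that a long initial segment
of one loop and a much shorter initial segment of another must lead an automaton
to different states.

We keep from \cite{HNS} the idea of exchanging a long prefix for a short one.
The new point is to make the exchange in front of a \emph{geodesic suffix of
fixed length}. A geodesic of length $k$ satisfies the quasigeodesic inequality
with $(\lambda-1)k$ to spare, and a short prefix cannot use this up. A
one-paragraph induction then shows that every $k$-local geodesic is a
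quasigeodesic (Proposition~\ref{prop.regular}). No loops have to be constructed,
and it only remains to apply the following criterion.

\begin{thm}\label{thm.local}
Let $\Gamma$ be a connected graph. If there are an integer $k\geq1$ and
constants $\lambda\geq1$, $\epsilon\geq0$ such that every $k$-local geodesic in
$\Gamma$ is a $(\lambda,\epsilon)$-quasigeodesic, then $\Gamma$ is hyperbolic.
\end{thm}

We claim no novelty for this statement. It is a discrete relative of Gromov's
local-to-global characterisation \cite[7.2.E]{Gromov}, and for Cayley graphs,
the only case we need, it follows at once from the textbook fact that a group
with a Dehn algorithm is hyperbolic. Local geodesics and Dehn's algorithm are
related in the same way by Gilman, Hermiller, Holt and Rees \cite{GHHR}, who
characterise virtually free groups by local geodesics being geodesics. We also
give a direct proof of Theorem~\ref{thm.local}, so that
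Theorem~\ref{thm.converse} can be checked from the definitions alone.

\subsection*{A conjecture of Hughes, Nairne and Spriano}
At the end of \cite[Section~3.2]{HNS} it is conjectured that $54$ can be
replaced by $1$. This is the case $\epsilon=0$ of Theorem~\ref{thm.converse}. As
far as we know, the previous bounds were $\lambda>54$ in general and $\lambda>3$
for geodetic Cayley graphs \cite[Theorem~1.5]{HNS}. In another direction,
Saranathan \cite{Saranathan} has shown that in certain non-hyperbolic groups the
quasigeodesic languages with large constants are not even context-free. We do
not address that question, nor the criterion for general geodesic metric spaces
in \cite[Theorem~1.4]{HNS}.

\subsection*{Structure of the paper}
Section~\ref{sec.background} fixes notation and states the standard facts that
we use. Section~\ref{sec.dehn} deduces Theorem~\ref{thm.local} for Cayley graphs
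from Dehn's algorithm. Section~\ref{sec.reg} proves Theorem~\ref{thm.converse}
and then both directions of Theorem~\ref{thm.main}. Section~\ref{sec.direct}
contains the direct proof of Theorem~\ref{thm.local}; it is an alternative to
Section~\ref{sec.dehn}, and the reader needs only one of the two.

\section{Background}\label{sec.background}

\subsection{Cayley graphs, quasigeodesics, and hyperbolicity}
Graphs are connected and have edges of length $1$. Paths are edge paths, and
$\ell(\sigma)$ is the length of a path $\sigma$. A path is a
\emph{$(\lambda,\epsilon)$-quasigeodesic} if each of its subpaths, from $x$ to
$y$ say, has length at most $\lambda d(x,y)+\epsilon$. It is a \emph{$k$-local
geodesic} if each of its subpaths of length at most $k$ is geodesic.

Let $G$ be a group with identity $e$ and finite generating set $S$. Words are
taken over $S\cup S^{-1}$. They label paths in $\Gamma(G,S)$, and we apply the
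terms above to them. For a word $w$ we write $\ell(w)$ for its number of letters
and $\abs{w}$ for the distance from $e$ to the element that it represents. If
$w$ is non-empty, $w^-$ denotes $w$ with its last letter removed. Subwords
consist of consecutive letters, and suffixes may be empty. The language of
$(\lambda,\epsilon)$-quasigeodesics is
\[
L^{(\lambda,\epsilon)}
=\{\,w : \ell(x)\leq\lambda\abs{x}+\epsilon
\text{ for every subword $x$ of $w$}\,\}.
\]
It contains all geodesic words and is closed under taking subwords.

A graph is \emph{hyperbolic} if, for some $\delta$, each side of each geodesic
triangle lies within distance $\delta$ of the union of the other two. As usual,
it is enough to check this at the vertices of triangles whose corners are
vertices. The group $G$ is \emph{hyperbolic} if $\Gamma(G,S)$ is; this does not
depend on $S$ \cite[Theorem~III.H.1.9]{BH}. We quote two classical results. The
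first is used only in Section~\ref{sec.dehn}, and the second only to show that
hyperbolic groups are $\QREG$.

\begin{prop}[{Dehn's algorithm, \cite[Theorem~III.$\Gamma$.2.6]{BH}}]
\label{prop.dehn}
Suppose that there is a finite set of non-geodesic words such that every
non-empty word representing $e$ has one of them as a subword. Then $G$ is
hyperbolic.
\end{prop}

(Pairing each of these words with a geodesic representative gives a Dehn
presentation in the sense of \cite{BH}.)

\begin{prop}[{Morse lemma, \cite[Theorem~III.H.1.7]{BH}}]\label{prop.morse}
If $\Gamma(G,S)$ is hyperbolic, then for all $\lambda\geq1$ and $\epsilon\geq0$
there is $R$ such that each vertex of a $(\lambda,\epsilon)$-quasigeodesic is
within distance $R$ of a vertex of any geodesic with the same endpoints.
\end{prop}

\subsection{Regular languages and automata}
A language $L$ is \emph{regular} if it is accepted by a finite state automaton,
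which we may take to be deterministic and complete \cite[Chapter~1]{ECHLPT}. The
\emph{cone} of a word $u$ is the set $\{v : uv\in L\}$. Words leading to the
same state have the same cone, and in an automaton with $N$ states every
reachable state is reached by a word of length less than $N$. Hence, if such an
automaton accepts $L$, then
\begin{equation}\label{eq.short}
\text{every word has the same cone as some word of length less than $N$.}
\end{equation}
Conversely, a language with finitely many cones is regular, because the cones
can serve as the states of an automaton. This is the Myhill--Nerode theorem.

\section{Proofs of the results}

\subsection{Local geodesics and Dehn's algorithm}\label{sec.dehn}

\begin{prop}\label{prop.cayley}
If every $k$-local geodesic in $\Gamma(G,S)$ is a
$(\lambda,\epsilon)$-quasigeodesic, then $G$ is hyperbolic.
\end{prop}

\begin{proof}
The hypothesis persists when $k$ is increased, so assume that $k\geq\epsilon$.
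Let $w$ be a non-empty word representing $e$. If $w$ were a $k$-local geodesic,
we would have $\ell(w)\leq\epsilon\leq k$, and so $w$ would be geodesic, which
is absurd. Thus $w$ contains one of the finitely many non-geodesic words of
length at most $k$, and Proposition~\ref{prop.dehn} applies.
\end{proof}

\subsection{Regularity}\label{sec.reg}

The next proposition is the heart of the paper.

\begin{prop}\label{prop.regular}
Let $\lambda>1$ and $\epsilon\geq0$, and suppose that
$L=L^{(\lambda,\epsilon)}$ is accepted by an automaton with $N$ states. If $k$
is an integer with $k\geq\frac{\lambda+1}{\lambda-1}N$, then every $k$-local
geodesic word belongs to $L$.
\end{prop}

\begin{proof}
Let $w$ be a $k$-local geodesic word; we induct on $\ell(w)$. If
$\ell(w)\leq k$, then $w$ is geodesic and lies in $L$. Otherwise write $w=uv$
with $\ell(v)=k$, so that $v$ is geodesic. By \eqref{eq.short}, $u$ has the same
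cone as a word $u'$ with $\ell(u')<N$. It therefore suffices to show that
$u'v\in L$. By induction $uv^-\in L$, and hence $u'v^-\in L$. So the subwords of
$u'v^-$ satisfy the quasigeodesic inequality, as do those of $v$. Any other
subword of $u'v$ is $sv$ for a suffix $s$ of $u'$, and by the choice of $k$ and
the triangle inequality,
\[
\ell(sv)\leq k+N\leq\lambda(k-N)\leq\lambda\abs{sv}.\qedhere
\]
\end{proof}

\begin{restated}{thm.converse}
Let $S$ be a finite generating set of a group $G$. If the
$(\lambda,\epsilon)$-quasigeodesics of $\Gamma(G,S)$ form a regular language for
some real $\lambda>1$ and $\epsilon\geq0$, then $G$ is hyperbolic.
\end{restated}

\begin{proof}
By Proposition~\ref{prop.regular} there is $k$ such that every $k$-local
geodesic is a $(\lambda,\epsilon)$-quasigeodesic. Apply
Proposition~\ref{prop.cayley}, or Theorem~\ref{thm.local}.
\end{proof}

The other direction of Theorem~\ref{thm.main} is due to Holt and Rees \cite{HR}.
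For completeness we include a proof, which adapts Cannon's argument for the
finiteness of cone types \cite{Cannon}.

\begin{prop}[Holt--Rees]\label{prop.HR}
If $\Gamma(G,S)$ is hyperbolic, $\lambda\geq1$ is rational and $\epsilon\geq0$,
then $L=L^{(\lambda,\epsilon)}$ is regular.
\end{prop}

\begin{proof}
Let $R$ be the constant of Proposition~\ref{prop.morse} for
$(\lambda,\lambda+\epsilon+1)$-quasigeodesics, and let $B\subseteq G$ be the
ball of radius $R$ about $e$. For $w\in L$ define $\phi_w\colon B\to\mathbb{Q}$
by
\[
\phi_w(g)=\max\{\,\ell(s)-\lambda\abs{sg} : s\text{ is a suffix of }w\,\}.
\]
The empty suffix gives $\phi_w(g)\geq-\lambda R$, and
$\ell(s)\leq\lambda\abs{s}+\epsilon$ gives $\phi_w(g)\leq\lambda R+\epsilon$.
The values lie in $\mathbb{Z}+\lambda\mathbb{Z}$, which is discrete because
$\lambda$ is rational. So only finitely many functions $\phi_w$ occur. Words
outside $L$ have empty cone, and it remains to show that $\phi_w$ determines the
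cone of $w\in L$.

Suppose that $w,w'\in L$ have $\phi_w=\phi_{w'}$, and that $v$ is a shortest
word with $wv\in L$ and $w'v\notin L$. Then $v$ is non-empty, and both $w'v^-$
and $v$ lie in $L$. Hence there is a suffix $s'$ of $w'$ with
\[
\ell(s'v)-\lambda\abs{s'v}>\epsilon.
\]
Since $s'v^-\in L$, the word $s'v$ is a
$(\lambda,\lambda+\epsilon+1)$-quasigeodesic. The path that it labels from
$(s')^{-1}$ to $v$ passes through $e$, so a geodesic between these points passes
through some $g\in B$. That is, $\abs{s'v}=\abs{s'g}+\abs{g^{-1}v}$. As
$\phi_w(g)=\phi_{w'}(g)$, some suffix $s$ of $w$ satisfies
$\ell(s)-\lambda\abs{sg}\geq\ell(s')-\lambda\abs{s'g}$. Therefore
\begin{align*}
\ell(sv)-\lambda\abs{sv}
&\geq\ell(s)-\lambda\abs{sg}+\ell(v)-\lambda\abs{g^{-1}v}\\
&\geq\ell(s'v)-\lambda\abs{s'v}>\epsilon,
\end{align*}
which contradicts $wv\in L$. By symmetry, $w$ and $w'$ have the same cone.
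\end{proof}

\begin{restated}{thm.main}
For a finitely generated group, being hyperbolic is equivalent to being $\QREG$.
\end{restated}

\begin{proof}
A hyperbolic group is $\QREG$ by Proposition~\ref{prop.HR}. A $\QREG$ group is
hyperbolic by Theorem~\ref{thm.converse} with $(\lambda,\epsilon)=(2,0)$.
\end{proof}

\subsection{Thin triangles directly}\label{sec.direct}

We finish by proving Theorem~\ref{thm.local} without quoting any
characterisation of hyperbolicity. We shorten a detour around a fat triangle
until it is a local geodesic, and use a slowly varying weight to keep it from
crossing the triangle. Exponential weights of this kind are familiar from
Floyd's completion of a group \cite{Floyd}.

\begin{restated}{thm.local}
Let $\Gamma$ be a connected graph. If there are an integer $k\geq1$ and
constants $\lambda\geq1$, $\epsilon\geq0$ such that every $k$-local geodesic in
$\Gamma$ is a $(\lambda,\epsilon)$-quasigeodesic, then $\Gamma$ is hyperbolic.
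\end{restated}

\begin{proof}
Choose $\theta>1$, then $C$, and then an integer $r\geq\max\{1,\epsilon\}$, so
that
\[
\theta^{2k(4\lambda+1)}\leq1+\frac1k,\qquad
C=4\sum_{t\geq0}(2t+1)\theta^{-t},\qquad
\theta^r>C.
\]
Consider a geodesic triangle whose corners $x,y,z$ are vertices. Suppose, for a
contradiction, that a vertex $p\in[x,y]$ is at distance more than $4\lambda r$
from $[x,z]\cup[z,y]$. Let $a\in[x,p]$ and $b\in[p,y]$ be the vertices at
distance $r$ from $p$, and let
\[
\gamma=[a,x]\ast[x,z]\ast[z,y]\ast[y,b]
\]
be the path from $a$ to $b$ going the long way round the triangle. Define the
\emph{weight} of a vertex $v$ to be $\theta^{f(v)}$, where
\[
f(v)=4\lambda\,d(v,\gamma)-d(v,p).
\]
The weight of a path with successive vertices $v_0,\dots,v_n$ is the sum of the
weights of $v_1,\dots,v_n$. On $\gamma$ we have $f(v)=-d(v,p)$, and each of the
four geodesics in $\gamma$ has at most $2t+1$ vertices at distance $t$ from $p$.
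So $\gamma$ has weight at most $C$.

Replacing a non-geodesic subpath of length $n\leq k$ by a geodesic does not
increase the weight of a path. Indeed, the vertices of the old and new subpaths
are within distance $2k$ of one another and $f$ is $(4\lambda+1)$-Lipschitz, so
their weights lie between $m$ and $(1+1/k)m$ for some $m>0$. The old subpath has
weight at least $nm$, and the new one at most $(n-1)(1+1/k)m\leq nm$. Each
replacement reduces the length, so finitely many of them turn $\gamma$ into a
$k$-local geodesic $\sigma$ from $a$ to $b$ of weight at most $C$.

By hypothesis $\ell(\sigma)\leq2\lambda r+\epsilon\leq3\lambda r$. Every vertex
of $\sigma$ is thus within $3\lambda r/2$ of $a$ or $b$, and so within
$3\lambda r$ of $p$. The function $h(v)=d(x,v)-d(x,p)$ on vertices is
integer-valued and $1$-Lipschitz, with $h(a)=-r$ and $h(b)=r$. It therefore
vanishes at some vertex $q\neq a$ of $\sigma$. Since $\abs{h}\geq r$ on
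$[a,x]\cup[y,b]$, the vertex $q$ is at distance at least $r$ from these two
segments. Its distance from $[x,z]\cup[z,y]$ is at least
$4\lambda r-3\lambda r\geq r$. Hence $d(q,\gamma)\geq r$, and
\[
f(q)\geq4\lambda r-3\lambda r\geq r.
\]
So $\sigma$ has weight at least $\theta^r>C$, a contradiction.
\end{proof}

\end{document}
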